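\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Counterexample to the Coarse Version of\\ Chv\'atal's Toughness Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study toughness and hamiltonicity in the large scale geometry of graphs. Georgakopoulos defined quasi-isometry invariant forms of both notions. He asked whether, for some $t$, every asymptotically $t$-tough family of finite graphs is asymptotically hamiltonian. This is the coarse version of Chv\'atal's toughness conjecture. We show that the answer is no. We build one sequence of graphs that is asymptotically $t$-tough for every $t$, and in which a coarsely injective cycle visits only $\exp(O(\log^{2/3}\nu))$ of the $\nu$ vertices. The graphs are uniformly hyperbolic and $2$-degenerate, and their cycle spaces are generated by cycles of length at most four. The same bound holds for walks that may return to each place a bounded number of times. Hence the classical theorems on spanning walks in tough graphs also fail at large scale. A second sequence, again asymptotically $t$-tough for every $t$, does not even have an asymptotic spanning tree. It answers a further problem of Georgakopoulos, on graphs whose cycle spaces are generated by short cycles.
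\end{abstract}

\section{Introduction}

This paper asks how much of the link between toughness and Hamilton cycles remains when graphs are considered up to quasi-isometry. The question belongs to coarse graph theory \cite{GP}, which looks for metric forms of the classical notions and theorems about graphs.

A graph $G$ is {\bf $t$-tough} if, for every set $S$ of vertices, $G-S$ has at most $\max\{1,|S|/t\}$ components. Hamiltonian graphs are $1$-tough. Chv\'atal \cite{Chv} conjectured in 1973 that, for some $t$, all $t$-tough graphs on at least three vertices are hamiltonian. Bauer, Broersma and Veldman \cite{BBV} showed that such a $t$ must be at least $9/4$.

Georgakopoulos \cite{Geo} recently gave large scale versions of these notions, which we now recall. Our graphs are finite and connected, and $\dist$ is the path metric. The diameter of a set or a walk is always measured in the whole graph. We write $B_D(S)$ for the set of vertices at distance at most $D$ from $S$.

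A set $S$ of vertices is {\bf $(k,d)$-bounded} if it is a union of at most $k$ sets of diameter at most $d$. A component of $G-S$ is {\bf $D$-deep} if it is not contained in $B_D(S)$.

\begin{defn}\label{D:tough}
A sequence $(G_n)$ of graphs is {\bf asymptotically $t$-tough} if for every $d$ there is a $D$ with the following property. For all $n$, $k$ and every $(k,d)$-bounded set $S$ in $G_n$, the graph $G_n-S$ has at most $\max\{1,k/t\}$ components that are $D$-deep.
\end{defn}

In \cite{Geo} the bound is written as $k/t$. As in the classical definition, one component must always be allowed. Otherwise, for $t>1$, a single vertex would violate the condition in every sequence of unbounded diameter.

A sequence is {\bf asymptotically $k$-connected} if for every $d$ there is a $D$ such that each $(k-1,d)$-bounded set leaves at most one $D$-deep component. Thus asymptotically $k$-tough sequences are asymptotically $k$-connected.

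A Hamilton cycle is a closed walk that is both surjective and injective, and each condition has a coarse form. A walk or subgraph $W$ is {\bf $R$-dense} if $B_R(W)$ contains all vertices. A closed walk is {\bf $(d,D)$-injective} if, whenever two of its terms are at distance at most $d$, one of the two arcs between them has diameter at most $D$. A subtree $T$ is {\bf $(d,D)$-injective} if, whenever two of its vertices are at distance at most $d$, the path between them in $T$ has diameter at most $D$.

\begin{defn}\label{D:ham}
A sequence $(G_n)$ is {\bf asymptotically hamiltonian} if for every $d$ there are $D$ and $R$ such that each $G_n$ has an $R$-dense $(d,D)$-injective cycle. It has an {\bf asymptotic spanning tree} if the same holds with a subtree in place of a cycle.
\end{defn}

It is shown in \cite{Geo} that asymptotic toughness and asymptotic hamiltonicity are quasi-isometry invariants, and that asymptotically hamiltonian sequences are asymptotically $1$-tough. That paper also gives an asymptotically $3$-connected planar sequence that is not asymptotically hamiltonian. We answer three questions about what stronger hypotheses can give.

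{\em The first question} is the coarse version of Chv\'atal's conjecture, one of the main problems of \cite[Section 1.4]{Geo}. Is there a $t$ such that every asymptotically $t$-tough family of finite graphs is asymptotically hamiltonian? We prove that there is not. In Section \ref{S:telescopes} we introduce a class of graphs called telescopes, and show that tall telescopes are asymptotically $t$-tough for every $t$. In Section \ref{S:folded} we define a particular sequence $(G_n)$ of telescopes. In Section \ref{S:cycles} we show that $(G_n)$ fails Definition \ref{D:ham} already for $d=2$ (Corollary \ref{C:main}). These graphs are uniformly hyperbolic.

{\em The second question} is whether toughness at least gives a dense walk that returns to each place a bounded number of times. The classical answer is yes. By Win's theorem \cite{Win}, a $1$-tough graph has a spanning tree of maximum degree at most three. It therefore has a closed spanning walk that visits each vertex at most three times \cite{JW}. In $4$-tough graphs two visits suffice \cite{EZ}. Theorem \ref{T:short} shows that the coarse answer is no, for every toughness and every number of visits.

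{\em The third question} is posed in \cite[Section 1.7]{Geo}. Call a graph {\bf $k$-generated} if its cycle space over $\mathbb Z_2$ is generated by cycles of length at most $k$. Must an asymptotically $2$-connected sequence of $k$-generated graphs have an asymptotic spanning tree? Must it be asymptotically hamiltonian? The sequence $(G_n)$ gives a negative answer to the second part, and to its variant for hyperbolic graphs raised in the same place. In Section \ref{S:trees} we give a negative answer to the first part (Corollary \ref{C:trees}), by another sequence that is asymptotically $t$-tough for every $t$.

Some ingredients of the construction are known. Rooted trees with added horizontal edges are the augmented trees of Kaimanovich \cite{Kai}, and our proof of hyperbolicity is the usual one for such graphs. Repeated folding of an arc is a classical device of continuum theory, as in Bing's crooked chains \cite{Bing}. The closest earlier argument is the counterexample of Nguyen, Scott and Seymour \cite{NSS} to the coarse Menger conjecture. There, conflicts at distance two between different paths push one path to the root of a tree. Their graph has large pieces that a bounded number of balls cut off, so it is not highly tough. Here a single walk is made to conflict with itself. The conflict comes from the pigeonhole principle and needs no narrow cuts.

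Both of our sequences have unbounded maximum degree, as the problems allow. We do not decide the problems restricted to bounded degree, and we make no claim about Chv\'atal's original conjecture.

\section{Telescopes}\label{S:telescopes}

\subsection{Basic properties}

\begin{defn}\label{D:telescope}
Let $L_0$ be a connected graph and let $L_1,\ldots,L_h$ be paths, where $L_i$ has at least $2^i$ vertices. For $1\leq i\leq h$, let $\pi:L_i\to L_{i-1}$ be a surjection of vertex sets that sends adjacent vertices to equal or adjacent vertices. The {\bf telescope} of these data is the disjoint union of $L_0,\ldots,L_h$ together with all edges $v\pi(v)$. Its {\bf height} is $h$ and its {\bf top} is $L_0$.
\end{defn}

We call $L_i$ a {\bf level}, and say that $v\in L_i$ has {\bf depth} $|v|=i$. The vertex $\pi(v)$ is the {\bf parent} of $v$. Ancestors and descendants are defined accordingly, and include the vertex itself. The edges $v\pi(v)$ are {\bf vertical}, and the others are {\bf horizontal}.

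Two facts are immediate from the definition.
\begin{itemize}
\item[(T1)] Every vertex lies on a vertical path that has one vertex in each level.
\item[(T2)] Suppose a walk stays at depth at least $i$ and uses $s$ horizontal edges. Then the ancestors in $L_i$ of its ends are at distance at most $s$ in the graph $L_i$.
\end{itemize}

\begin{lem}\label{L:project}
Let $i>d$. If a set $X$ has diameter at most $d$ and all its vertices have depth at least $i$, then $X$ has at most $d+1$ ancestors in $L_{i-d}$.
\end{lem}
\begin{proof}
A shortest path between two vertices of $X$ stays at depth at least $i-d$. By (T2), the ancestors are pairwise at distance at most $d$ in $L_{i-d}$. This level is a path because $i-d\geq1$.
\end{proof}

\begin{prop}\label{P:generated}
A telescope with a $4$-generated top is $4$-generated.
\end{prop}
\begin{proof}
A horizontal edge $uv$ of depth $i\geq1$ lies on a cycle of length three or four with vertices $u,v,\pi(v),\pi(u)$. Take any element of the cycle space. By adding such cycles we remove its horizontal edges of depth $h$, then those of depth $h-1$, and so on up to depth $1$. The result has even degrees and no horizontal edges outside $L_0$. It has no vertical edges either, since the lower end of a deepest one would have degree one. So it belongs to the cycle space of $L_0$.
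\end{proof}

\subsection{Toughness}

A set of small diameter may cut a level into a huge number of intervals. The next lemma shows that few components of the whole graph are affected once we move a little away from the set.

Fix a telescope $G$ and a set $S=S_1\cup\cdots\cup S_k$, where each $S_j$ has diameter at most $d$. Let $k_i$ be the number of indices $j$ such that $S_j$ meets $L_i$. Each $S_j$ meets at most $d+1$ levels, so
\begin{equation}\label{E:sum}
\sum_i k_i\leq(d+1)k.
\end{equation}
Call a vertex {\bf free} if its distance from $S$ exceeds $2d$.

\begin{lem}[{\bf Level Lemma}]\label{L:level}
For $i>d$, the free vertices of $L_i$ lie in at most $(d+1)k_i+1$ components of $G-S$.
\end{lem}
\begin{proof}
Put $A=\pi^d(S\cap L_i)$. Lemma \ref{L:project} gives $|A|\leq(d+1)k_i$. Hence $L_{i-d}-A$ consists of at most $(d+1)k_i+1$ intervals. If $u\in L_i$ is free then $\pi^d(u)\notin A$, because two vertices with the same image under $\pi^d$ are at distance at most $2d$.

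Let $u,v\in L_i$ be free, with $\pi^d(u)$ and $\pi^d(v)$ in the same interval $J$ of $L_{i-d}-A$. It suffices to join $u$ to $v$ in $G-S$. Choose a shortest subpath $P$ of $L_i$ whose ends $u',v'$ satisfy
$$
\pi^d(u')=\pi^d(u),\qquad \pi^d(v')=\pi^d(v).
$$
By minimality, no inner vertex of $P$ is mapped to $\pi^d(u)$ or $\pi^d(v)$. As $L_{i-d}$ is a path, $\pi^d(P)$ lies between these two vertices, and hence in $J$. Therefore $P$ avoids $S$.

The vertices $u$ and $u'$ are joined by a walk of length $2d$ through $\pi^d(u)$. This walk avoids $S$ because $u$ is free. The same holds for $v$ and $v'$.
\end{proof}

\begin{thm}\label{T:tough}
Every sequence of telescopes whose heights tend to infinity is asymptotically $t$-tough for every $t>0$.
\end{thm}
\begin{proof}
Given $t$ and $d$, choose integers $p>d$ and $q\geq1$ with
\begin{equation}\label{E:pq}
\frac{(d+1)^2}{2^{p-d}}+\frac{(d+1)(d+2)}{q}\leq\frac1{2t}.
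\end{equation}
Only finitely many graphs of the sequence have height less than $p+q$. Let $D$ be at least $p+q+2d$ and at least the diameter of each of them. Definition \ref{D:tough} is then trivially satisfied by those graphs. So let $G$ have height $h\geq p+q$, and let $S$ be as above.

Call a level $L_i$ {\em intact} if $i\geq p$ and $k_i=0$. Let $c_1$ be the number of components of $G-S$ that contain an intact level. Let $c_2$ be the number of $D$-deep components that contain none.

We first bound $c_1$. Select one intact level from each of the $c_1$ components, and order these levels by depth. Let $L_i$ and $L_{i'}$ be consecutive in this order. For each $z\in L_{i-d}$, a vertical path through $z$ meets both $L_i$ and $L_{i'}$. So it meets $S$ at a depth strictly between $i$ and $i'$. By Lemma \ref{L:project}, each $S_j$ accounts in this way for at most $d+1$ vertices $z$. Hence
$$
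\sum_{i<l<i'}k_l\geq\frac{2^{p-d}}{d+1}.
$$
Summing over consecutive pairs and using (\ref{E:sum}), we get
$$
c_1\leq1+\frac{(d+1)^2}{2^{p-d}}\,k.
$$

Now let $C$ be one of the $c_2$ components, and take $v\in C$ with $\dist(v,S)>D$. A vertical path through $v$ has at least $q$ vertices of depth at least $p$ within distance $p+q$ of $v$. These vertices are free, belong to $C$, and lie in distinct levels. None of these levels is intact, since it would then be contained in $C$. We count the pairs formed by such a component and such a level. The Level Lemma and (\ref{E:sum}) give
$$
qc_2\leq\sum_{i:\,k_i\geq1}\bigl((d+1)k_i+1\bigr)\leq(d+1)(d+2)k.
$$

By (\ref{E:pq}), the number $c$ of $D$-deep components satisfies $c\leq c_1+c_2\leq1+k/(2t)$. If $c\geq2$, then $c\leq2(c-1)\leq k/t$.
\end{proof}

\section{Folded telescopes}\label{S:folded}

Theorem \ref{T:tough} puts no further condition on the maps $\pi$. We use this freedom to fold each level many times over the level above it.

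\subsection{The construction}

Put $N_i=3^{i^2}$ and $M_i=N_1N_2\cdots N_i$, with $M_0=1$. For $i\geq0$ define a path $Z_i$ on the vertex set
$$
\{(i,a,x)\mid 0\leq a<M_i,\ 0\leq x<2^i\}.
$$
The vertices with a fixed $a$ form a {\bf row}, and $x$ is the {\bf position} of a vertex. The path $Z_i$ runs through the rows $a=0,1,2,\ldots$ in turn. It runs through even rows by increasing position, and through odd rows by decreasing position. Thus the edge from row $a$ to row $a+1$ joins two vertices with the same position. This position is $2^i-1$ for even $a$, and $0$ for odd $a$.

For $i\geq1$ define $\pi:Z_i\to Z_{i-1}$ by
$$
\pi(i,a,x)=\bigl(i-1,\lfloor a/N_i\rfloor,\lfloor x/2\rfloor\bigr).
$$
Informally, $N_i$ consecutive rows run back and forth below one row of half their length.

The map $\pi$ is surjective. It clearly sends the ends of an edge inside a row to equal or adjacent vertices. Consider the edge from row $a$ to row $a+1$. If $N_i$ does not divide $a+1$, then its ends have the same image. Otherwise $a+1=(a'+1)N_i$ for some $a'$. As $N_i$ is odd, $a$ and $a'$ have the same parity. So the edge is mapped to the edge from row $a'$ to row $a'+1$. Hence $\pi$ satisfies Definition \ref{D:telescope}.

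\begin{defn}
A telescope is {\bf folded} if its levels below the top are $Z_j,Z_{j+1},\ldots,Z_l$ for some $1\leq j\leq l$, with the maps just defined between them. The top, and the map from $Z_j$ onto it, are arbitrary. We write $G_n$ for the folded telescope with levels $Z_0,Z_1,\ldots,Z_n$.
\end{defn}

The top of $G_n$ is a single vertex $o$, the {\bf root}.

In a folded telescope, a {\bf block of rank $i$}, where $j\leq i\leq l$, is the set of all descendants of one row of $Z_i$. That row is the {\bf head} of the block, and has $2^i$ vertices. The blocks of rank $i$ are ordered as their heads are. For $i<l$, a block of rank $i$ is the disjoint union of its head and $N_{i+1}$ consecutive blocks of rank $i+1$, its {\bf children}.

A block meets each of the levels $Z_i,\ldots,Z_l$ in a subpath. The first vertices of these subpaths form its {\bf left side}, and the last vertices form its {\bf right side}. A {\bf crossing} of the block is a walk inside the block with one end on each side.

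All the numbers $N_r$ are odd. So in each level the first and the last row of a block have the same parity as its head. This gives the following fact.
\begin{itemize}
\item[(B1)] One end of a crossing has position $0$. The other end has the largest position that occurs in its level.
\end{itemize}
Inspecting vertical and horizontal edges gives a second fact.
\begin{itemize}
\item[(B2)] An edge with exactly one end in a block $B$ is of one of three kinds. It joins a vertex of the head to its parent, or the left side of $B$ to the right side of the preceding block, or the right side of $B$ to the left side of the following block.
\end{itemize}

\begin{lem}\label{L:exit}
Let $B^-,B,B^+$ be consecutive blocks of the same rank. Suppose a walk starts in $B$, avoids the three heads, and leaves $B^-\cup B\cup B^+$. Then it contains a crossing of $B^-$ or of $B^+$.
\end{lem}
\begin{proof}
By (B2), the walk first leaves the union from the left side of $B^-$ or from the right side of $B^+$. Take the part of the walk that precedes this step and follows the last earlier visit to $B$. By (B2) again, this part is a crossing.
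\end{proof}

\subsection{Forcing a walk upwards}

We treat cycles, paths and walks of bounded multiplicity together. A {\bf subwalk} of $W=w_0w_1\ldots w_r$ is its restriction to an interval of times.

\begin{defn}
Let $m\geq1$. A walk $W$ is an {\bf $(m,D)$-walk} if, for every vertex $z$ of the graph, the times $\tau$ with $\dist(w_\tau,z)\leq1$ are covered by at most $m$ subwalks of diameter at most $D$.
\end{defn}

Such a walk passes each place at most $m$ times, where a stretch of bounded diameter counts as one passage.

\begin{lem}\label{L:injective}
A path in a $(2,D)$-injective subtree is a $(1,D)$-walk. A $(2,D)$-injective closed walk is a $(4,D)$-walk.
\end{lem}
\begin{proof}
Fix $z$. Any two vertices of $B_1(z)$ are at distance at most $2$. For a path, take the subwalk from its first to its last visit to $B_1(z)$.

For a closed walk, fix one visit to $B_1(z)$, if there is any. Every other visit is reached from it by a forward or a backward arc of diameter at most $D$. The longest such forward arc and the longest such backward arc cover all visits. Cutting at $w_0=w_r$ splits each of these two arcs into at most two subwalks.
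\end{proof}

The next lemma is the main step of the paper.

\begin{lem}[{\bf Forcing Lemma}]\label{L:force}
Let $W$ be an $(m,D)$-walk in a folded telescope, and let $i_0\geq m$. Suppose that all crossings of blocks of rank at least $i_0$ have diameter greater than $D$. Then every subwalk of $W$ that is a crossing of such a block meets its head.
\end{lem}
\begin{proof}
We use downward induction on the rank $i$. A block of the largest rank equals its head, so there is nothing to prove for it.

Let $B$ be a block of a smaller rank $i\geq i_0$, with children $B_1,\ldots,B_N$, where $N=N_{i+1}$. Suppose that a subwalk $W'$ of $W$ is a crossing of $B$ that avoids the head of $B$. Reversing $W$ if necessary, we assume that $W'$ starts in $B_1$ and ends in $B_N$. By (B2), consecutive vertices of $W'$ lie in the same child or in consecutive children.

For $2\leq b\leq N-1$, consider the first visit of $W'$ to $B_{b+1}$, and its last visit to $B_{b-1}$ before that. Let $W_b$ be the subwalk strictly between these two visits. By (B2), $W_b$ is a crossing of $B_b$. It starts no earlier than the first visit to $B_b$. So $W_2,\ldots,W_{N-1}$ occupy disjoint intervals of times, in this order.

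By induction, $W_b$ is in the head of $B_b$ at some time $\tau_b$. At that time it is adjacent to one of the $2^i$ vertices in the head of $B$. Since $W$ is an $(m,D)$-walk, the times $\tau_2,\ldots,\tau_{N-1}$ are covered by at most $m2^i$ subwalks of diameter at most $D$.

A subwalk that covers $\tau_b$ and $\tau_{b'}$, with $b'\geq b+2$, contains the crossing $W_{b+1}$. So its diameter exceeds $D$. Hence each of our subwalks covers at most two of the times, and
$$
N_{i+1}-2\leq m2^{i+1}.
$$
But $i\geq m\geq1$, and therefore
$$
N_{i+1}\geq9^{i+1}>(i+1)2^{i+1}\geq m2^{i+1}+2.
$$
This contradiction completes the induction.
\end{proof}

\section{Tough graphs without dense injective cycles}\label{S:cycles}

\subsection{The geometry of $G_n$}

We first check the hypothesis of the Forcing Lemma.

\begin{lem}\label{L:diam}
In $G_n$, every crossing of a block of rank $i$ has diameter at least $i$.
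\end{lem}
\begin{proof}
Take a shortest path in $G_n$ between the ends of the crossing, and let $r$ be the least depth on it. By (B1), the ancestors of the ends in $Z_r$ have positions $0$ and $2^r-1$. Along an edge of $Z_r$ the position changes by at most one. By (T2), the path has at least $2^r-1\geq r$ horizontal edges. It also has at least $i-r$ vertical edges.
\end{proof}

A graph is {\bf $2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbours. The Gromov product at a vertex $y$ is
$$
(u|v)_y=\tfrac12\bigl(\dist(y,u)+\dist(y,v)-\dist(u,v)\bigr).
$$
A graph is {\bf $\delta$-hyperbolic} if all vertices $u,v,w,y$ satisfy
$$
(u|w)_y\geq\min\{(u|v)_y,(v|w)_y\}-\delta.
$$
If this holds with $\delta$ for one $y$ and all $u,v,w$, then it holds with $2\delta$ for every $y$ \cite{Gro}.

\begin{prop}\label{P:geometry}
Each $G_n$ is $4$-generated, $2$-degenerate and $4$-hyperbolic.
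\end{prop}
\begin{proof}
The first property is Proposition \ref{P:generated}. For the second, order the vertices by depth, and within a level along the path. The only possible earlier neighbours of a vertex are its parent and its predecessor in its level.

For the third, observe that the first, third, fifth, \ldots\ edges of $Z_i$, $i\geq1$, join two vertices with the same parent. So vertices at distance $s$ in $Z_i$ have parents at distance at most $\lceil s/2\rceil$ in $Z_{i-1}$. We call this {\em halving}.

Let $\mu(u,v)$ be the largest $i\leq\min\{|u|,|v|\}$ such that the ancestors of $u$ and $v$ in $Z_i$ are equal or adjacent. Their ancestors at all smaller depths are then equal or adjacent too. Clearly
$$
\dist(u,v)\leq|u|+|v|-2\mu(u,v)+1.
$$
Conversely, suppose a shortest path from $u$ to $v$ has least depth $r$ and uses $s$ horizontal edges. Since $s\leq2^{\lceil s/2\rceil}$, (T2) and halving give $\mu(u,v)\geq r-\lceil s/2\rceil$. Hence
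\begin{align*}
\dist(u,v)&\geq|u|+|v|-2r+s\\
&\geq|u|+|v|-2\mu(u,v)-1.
\end{align*}
As $\dist(o,u)=|u|$, the product $(u|v)_o$ differs from $\mu(u,v)$ by at most $1/2$.

Now let $i=\min\{\mu(u,v),\mu(v,w)\}$. The ancestors of $u$ and $w$ in $Z_i$ are at distance at most $2$ in $Z_i$. By halving, $\mu(u,w)\geq i-1$. So the hyperbolicity inequality holds at $o$ with $\delta=2$.
\end{proof}

\subsection{Walks of bounded multiplicity}

A block has far more children than its head has vertices. We show that an $(m,D)$-walk can therefore go far down in only a few of the children.

\begin{thm}\label{T:short}
For all $m$, $D$ and $R$ there is a constant $c$ such that, for every $n\geq1$, each $(m,D)$-walk $W$ in $G_n$ satisfies
$$
|B_R(W)|\leq2^{cn^2}.
$$
On the other hand, $G_n$ has at least $3^{n^3/3}$ vertices.
\end{thm}
\begin{proof}
The last statement holds because $Z_n$ has at least $M_n=3^{1^2+\cdots+n^2}$ vertices.

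Take $D$ and $R$ to be integers, and put $i_0=\max\{m,D+1\}$. By Lemma \ref{L:diam}, the Forcing Lemma applies with this $i_0$. Call a block of rank $i$ {\em heavy} if it contains a vertex of $W$ of depth greater than $i+D$. A block with a heavy child is itself heavy.

We claim that a block $B$ of rank $i$, where $i_0\leq i<n$, has at most $m2^{i+3}$ heavy children. Let $B_1,\ldots,B_N$ be its children. Let $E$ be the set of times at which $W$ is in the head of a child. At each such time $W$ is adjacent to one of the $2^i$ vertices in the head of $B$. So $E$ is covered by at most $m2^i$ subwalks of diameter at most $D$. We may assume that each of them covers some time in $E$. Then they all stay at depth at most $i+1+D$.

Delete the times covered by these subwalks. What remains of $W$ consists of at most $m2^i+1$ subwalks, which we call {\em pieces}. Every heavy child is met by a piece. A piece avoids the heads of all the children. By the Forcing Lemma, it contains no crossing of a child.

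Suppose a piece meets $B_b$ with $2\leq b\leq N-1$. Apply Lemma \ref{L:exit} forwards and backwards in time from this visit. It shows that the piece stays in $B_{b-1}\cup B_b\cup B_{b+1}$. Any other piece meets no children except possibly $B_1$ and $B_N$. So there are at most $3(m2^i+1)\leq m2^{i+3}$ heavy children, as claimed.

By the claim, for each $i$ with $i_0\leq i\leq n$, there are at most $M_{i_0}(m2^{n+3})^n$ heavy blocks of rank $i$. A vertex of $W$ of depth $r>i_0+D$ lies in a heavy block of rank $r-D-1\geq i_0$. That block has at most $2^nN_n^{D+1}$ vertices of depth $r$. Hence $W$ visits at most
$$
n\,M_{i_0}\,(m2^{n+3})^n\,2^n\,N_n^{D+1}
$$
vertices of depth greater than $i_0+D$. The number of vertices of depth at most $i_0+D$ is bounded independently of $n$.

Finally, every vertex of $G_n$ has degree at most $2N_n+3$. So passing from $W$ to $B_R(W)$ multiplies the count by at most $(2N_n+4)^R$. Since $N_n=3^{n^2}$, the total is $2^{O(n^2)}$.
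\end{proof}

We can now answer the first question.

\begin{cor}\label{C:main}
The sequence $(G_n)$ is asymptotically $t$-tough for every $t>0$, but it is not asymptotically hamiltonian. More precisely, let $\nu$ be the number of vertices of $G_n$. For fixed $D$ and $R$, every $(2,D)$-injective cycle $C$ in $G_n$ satisfies
$$
|B_R(C)|\leq\exp\bigl(O(\log^{2/3}\nu)\bigr).
$$
\end{cor}
\begin{proof}
The height of $G_n$ is $n$, so Theorem \ref{T:tough} gives the toughness. By Lemma \ref{L:injective}, $C$ is a $(4,D)$-walk. Theorem \ref{T:short} gives $|B_R(C)|\leq2^{cn^2}$ and $n^3=O(\log\nu)$. In particular, $C$ is not $R$-dense when $n$ is large.
\end{proof}

Theorem \ref{T:short} also answers the second question. For no $m$, $D$ and $R$ do all the graphs $G_n$ have an $R$-dense $(m,D)$-walk, closed or not.

\section{Tough graphs without asymptotic spanning trees}\label{S:trees}

A tree can branch at one vertex of a head and enter all the children from there. So the counting in Theorem \ref{T:short} does not apply to trees. The Forcing Lemma does apply to the paths in a tree. We use it to make a dense tree pass close to every long path of a planar grid.

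Let $H_n$ be the triangulated square on $\{0,\ldots,3n\}^2$, in which $(x,y)$ is joined to $(x+1,y)$, $(x,y+1)$ and $(x+1,y+1)$ whenever these exist. Its cycle space is generated by triangles. We use two standard facts. The first is the Hex theorem \cite{Gale}. For any set $U$ of vertices and any rectangle of $H_n$, either a path of the rectangle inside $U$ joins its left and right sides, or a path of the rectangle disjoint from $U$ joins its bottom and top sides. The second follows from planarity. Every left-to-right path of $H_n$ shares a vertex with every bottom-to-top path.

Call a path in $H_n$ {\bf long} if its ends are at distance at least $n$ in $H_n$. A vertex is at distance less than $n$ from at most one corner. So every vertex is an end of a long path, and any two vertices are linked through some corner by two long paths. Hence there is a finite list $\gamma_0,\gamma_1,\ldots$ of directed long paths such that:
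\begin{enumerate}
\item each path starts where the previous one ends; and
\item for every long path $\gamma$, the list has three consecutive terms $\gamma,\gamma^{-1},\gamma$, where $\gamma^{-1}$ is the reverse of $\gamma$.
\end{enumerate}

Choose $j\geq1$ so that $M_j$ exceeds the length of the list and $2^j\geq(3n+1)^2$. Extend the list to exactly $M_j$ terms by going back and forth along its last path. Define $\pi:Z_j\to H_n$ as follows. As $Z_j$ runs through row $a$, its image runs through $\gamma_a$, one vertex per step, and then waits at the last vertex. This map is surjective and sends adjacent vertices to equal or adjacent vertices.

\begin{defn}
Let $\Gamma_n$ be the folded telescope with top $H_n$, lower levels $Z_j,\ldots,Z_{j+n}$, and this map $\pi:Z_j\to H_n$.
\end{defn}

\begin{lem}\label{L:diam2}
Every crossing of a block of $\Gamma_n$ has diameter at least $n$.
\end{lem}
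\begin{proof}
By (B1), the ancestors in $Z_j$ of the ends of the crossing are the two ends of one row. Their parents are the ends of a long path. Now apply (T2) to the top level.
\end{proof}

\begin{thm}\label{T:trees}
If $n>\max\{2D,R+1\}$, then $\Gamma_n$ has no $R$-dense $(3,D)$-injective subtree.
\end{thm}
\begin{proof}
Suppose that $T$ is such a subtree.

First, $T$ meets every block $B$ of rank $j$. Indeed, take $v\in Z_{j+n}$ in the second child of $B$, and a path of length at most $R$ from $v$ to $T$. The heads of the children lie in $Z_{j+1}$, at distance at least $n-1>R$ from $v$. So the path avoids them. It contains no crossing, by Lemma \ref{L:diam2}. By Lemma \ref{L:exit}, it stays in the first three children of $B$.

Let $U\subseteq H_n$ be the set of parents of the vertices of $T\cap Z_j$. We show next that $U$ meets every long path $\gamma$. There are consecutive blocks $B^-,B,B^+$ of rank $j$ whose heads are all mapped onto $\gamma$. Since $M_j>3$, there is a path $P$ in $T$ from $B$ to a block of rank $j$ other than these three. By Lemma \ref{L:injective}, $P$ is a $(1,D)$-walk. If $P$ avoided the three heads, then by Lemma \ref{L:exit} it would contain a crossing of $B^-$ or $B^+$. This would contradict the Forcing Lemma, which applies with $m=1$ and $i_0=j$ by Lemma \ref{L:diam2}. So $T$ meets one of the three heads, and $U$ meets $\gamma$.

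Consider the four rectangles of $H_n$ given by
$$
y\leq n,\qquad x\geq2n,\qquad y\geq2n,\qquad x\leq n.
$$
A path that joins the two long sides of one of them is long, so it meets $U$. By the Hex theorem and the symmetry between $x$ and $y$, each rectangle contains a path inside $U$ that joins its two short sides. Call these paths $P_1,P_2,P_3,P_4$, in the order of the rectangles. Then $P_1$ and $P_3$ cross $H_n$ from left to right, and $P_2$ and $P_4$ cross it from bottom to top. So cyclically consecutive paths share a vertex. Opposite paths are at distance at least $n$ in $H_n$.

For each $u\in U$ fix $\varphi(u)\in T\cap Z_j$ with parent $u$. If $u,u'\in U$ are adjacent, then $\dist(\varphi(u),\varphi(u'))\leq3$. So the path in $T$ between $\varphi(u)$ and $\varphi(u')$ has diameter at most $D$. Let $T_s$ be the union of these paths over all edges $uu'$ of $P_s$. It is a subtree of $T$ that contains $\varphi(P_s)$. Thus cyclically consecutive trees among $T_1,T_2,T_3,T_4$ intersect. By (T2), the ancestor in $H_n$ of any vertex of $T_s$ is within distance $D$ of $P_s$ in $H_n$. As $n>2D$, we get
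$$
T_1\cap T_3=\emptyset\quad\text{and}\quad T_2\cap T_4=\emptyset.
$$

Since $T_1$ and $T_3$ are disjoint subtrees, some edge $e$ of $T$ separates them in $T$. Both $T_2$ and $T_4$ are connected and meet $T_1$ and $T_3$. So both contain $e$, which is a contradiction.
\end{proof}

\begin{cor}\label{C:trees}
The graphs $\Gamma_n$ are $4$-generated. The sequence $(\Gamma_n)$ is asymptotically $t$-tough for every $t>0$, and hence asymptotically $k$-connected for every $k$. It has no asymptotic spanning tree.
\end{cor}
\begin{proof}
The graph $\Gamma_n$ is a telescope of height $n+1$ with a $3$-generated top. Apply Proposition \ref{P:generated} and Theorems \ref{T:tough} and \ref{T:trees}.
\end{proof}

\end{document}
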